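\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{de}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\DeclareMathOperator{\alt}{alt}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{On the $2$-Abelian Complexity of the Thue--Morse Word\\
and Digit Sums in Base $-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the Thue--Morse word has a
$2$-regular $2$-abelian complexity. The proof writes the complexity in closed
form in terms of the digit sum $s$ in base $-2$. Regularity then follows from
the single identity $s(2x+r)=r+s(-x)$ for $r\in\{0,1\}$.
\end{abstract}

\section{Introduction}

The subject of this paper is the Thue--Morse word
$t=t_0t_1t_2\cdots=01101001\cdots$, the fixed point starting with $0$ of the
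morphism
\[ m\colon 0\mapsto 01,\ 1\mapsto 10. \]
We write $T_n$ for the set of its factors of length $n$. Our aim is a simple
proof of the following result of Greinecker \cite{Greinecker} and of Parreau,
Rigo, Rowland and Vandomme \cite{PRRV}.

\begin{theorem}\label{main}
The word $t$ has a $2$-regular $2$-abelian complexity sequence.
\end{theorem}

Two notions appear in this statement, and we begin with the complexity. Let
$|w|_v$ be the number of times that $v$ occurs in $w$.

\begin{de}
Two nonempty binary words are \emph{$2$-abelian equivalent} if they agree in
their first letter, in their last letter, and in the number of occurrences of
each of $00$, $01$, $10$ and $11$. The \emph{$2$-abelian complexity} $\PP_n$ of
$t$ is the number of equivalence classes in $T_n$, with $\PP_0:=1$.
\end{de}

The first values are
\[ (\PP_n)_{n\geq0}=1,2,4,6,8,6,8,10,8,6,8,8,10,10,10,8,8,6,\dots \]
The second notion is due to Allouche and Shallit \cite{AS}.

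\begin{de}
The \emph{$2$-kernel} of an integer sequence $(f(n))_{n\geq0}$ consists of the
sequences $(f(2^en+c))_{n\geq0}$ with $e\geq0$ and $0\leq c<2^e$. We call $f$
\emph{$2$-regular} if these sequences span a finitely generated
$\mathbb{Z}$-module.
\end{de}

Madill and Rampersad \cite{MR} proved a result like Theorem~\ref{main} for the
abelian complexity of the paperfolding word. Such results were expected for all
automatic words, but a counterexample has recently been found \cite{ARRSS}. The
general methods of \cite{CDOPSS} treat bounded complexities, whereas $\PP_n$ is
unbounded \cite{KSZ}.

Greinecker proves Theorem~\ref{main} by analysing reading frames of factors and
then verifying thirteen linear relations, found by computer, in three cases
each. Parreau, Rigo, Rowland and Vandomme go through the abelian complexity of
the $2$-block coding of $t$ and a general theorem on sequences with a reflection
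symmetry. We instead compute $\PP_n$ outright. For odd lengths the result is
\[ \PP_{2n+1}=3+s(n)+s(-n)-\frac{(-1)^{s(n)}+(-1)^{s(-n)}}{2}, \]
where $s$ is the digit sum in base $-2$, and even lengths are similar. So
$\PP_n$ is $2$-regular for the same reason that a digit sum is.

Several ingredients come from earlier work, although we prove all that we use.
Lemma~\ref{count} is equivalent to the recursion and the counting formula in
\cite[Section~5]{Greinecker}, where our set $A_n$ is called
$\mathbf{PAIRS}(2n)$. Our direct proof of it builds on observations of
Karhum\"aki, Saarela and Zamboni \cite{KSZ} about the factors $00$ and $11$. The
recursion \eqref{ends} for the extremal numbers of alternations is stated by
Campbell, Currie and Rampersad \cite{CCR}, and related recursions for the
period-doubling word are in \cite{BCRF,KSZ}. Extremal counts and their parities
are also central in \cite{PRRV}. To our knowledge, the use of base $-2$ in this
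problem, the closed formula and the resulting proof of regularity are new.

The paper has three further sections. In Section~\ref{alternations} we express
$\PP_n$ through the possible numbers of alternations in a factor and determine
these numbers. In Section~\ref{regular} we obtain the closed formula and
Theorem~\ref{main}. Section~\ref{properties} is not needed for the main theorem.
It recovers the palindromic structure of $\PP_n$.

We need a little more notation. Put $\overline{0}:=1$ and $\overline{1}:=0$, so
that
\[ t_{2k}=t_k \qquad\text{and}\qquad t_{2k+1}=\overline{t_k}. \]
Each $T_n$ is closed under complementing all letters, because
$m^{q+1}(0)=m^q(0)\,\overline{m^q(0)}$. We write $[a,b]$ for the set of integers
$k$ with $a\leq k\leq b$. For a finite set $S$ of integers, $\#_2S$ is the
number of its even elements and $n-S:=\{n-k\mid k\in S\}$.

Every integer has a unique expansion in base $-2$ with digits $0$ and $1$.
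Indeed, for $r\in\{0,1\}$ the last digit of $2x+r$ must be $r$, and the other
digits must represent $-x$. This step lowers the absolute value until we reach
$\{-1,0,1\}$, where it acts by $-1\mapsto1\mapsto0$. Thus the digit sum $s$ is
given by $s(0)=0$ and
\begin{equation}\label{digit}
 s(2x+r)=r+s(-x)\qquad(x\in\mathbb{Z},\ r\in\{0,1\}).
\end{equation}

\begin{ex}
We have $s(1)=1$. From $-1=-2+1$ and $3=4-2+1$ we get $s(-1)=2$ and $s(3)=3$.
\end{ex}

\section{On alternations}\label{alternations}

An \emph{alternation} in a word $w$ is an occurrence of $01$ or $10$, and
$\alt(w)$ denotes their number. The two kinds take turns, so a word $w$ with
$\alt(w)=k$ satisfies
\begin{equation}\label{turns}
 (|w|_{01},|w|_{10})=
 \begin{cases}
  (\lceil k/2\rceil,\lfloor k/2\rfloor) & \text{if $w$ starts with $0$,}\\
  (\lfloor k/2\rfloor,\lceil k/2\rceil) & \text{if $w$ starts with $1$.}
 \end{cases}
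\end{equation}
For $n\geq0$ we define
\[ A_n:=\{\alt(w)\mid w\in T_{n+1}\}. \]
Undoing the morphism once gives both a recursion for these sets and their link
to the complexity.

\begin{lem}\label{count}
Let $n\geq0$, $i=\lfloor n/2\rfloor$ and $j=\lceil n/2\rceil$. Then
\begin{align}
 A_n&=n-(A_i\cup A_j),\label{sets}\\
 \PP_{n+1}&=2\bigl(\#A_i+\#A_j-\#_2(A_i\cap A_j)\bigr).\label{classes}
\end{align}
\end{lem}

\begin{proof}
For a position $h\geq0$ consider the factors
\[ w=t_h\cdots t_{h+n}\qquad\text{and}\qquad
   u=t_{\lfloor h/2\rfloor}\cdots t_{\lfloor (h+n)/2\rfloor}. \]
Since $t_{2k}\neq t_{2k+1}$ and $t_{2k+1}t_{2k+2}=\overline{t_k}\,t_{k+1}$, we
have
\begin{equation}\label{desub}
 (|w|_{11},|w|_{00})=(|u|_{01},|u|_{10}).
\end{equation}
As $h$ runs through the even numbers, $u$ runs through all of $T_{i+1}$, and $u$
and $w$ have the same first letter. As $h$ runs through the odd numbers, $u$
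runs through all of $T_{j+1}$, and the first letters differ. Adding the
coordinates in \eqref{desub} gives $n-\alt(w)=\alt(u)$, which proves
\eqref{sets}.

Knowing the class of $w$ is the same as knowing its first letter and the vector
\eqref{desub}. Indeed, these data give $\alt(w)$, hence $|w|_{01}$ and
$|w|_{10}$ by \eqref{turns}, and the last letter by the parity of $\alt(w)$. By
complementation, $\PP_{n+1}$ is therefore twice the number of vectors that occur
for factors $w$ starting with $0$. Complementation also shows that fixing the
first letter of $u$ does not restrict $\alt(u)$. So by \eqref{turns}, applied to
$u$, these vectors are exactly
\[ (\lceil k/2\rceil,\lfloor k/2\rfloor)\ \text{ for }k\in A_i
   \qquad\text{and}\qquad
   (\lfloor k/2\rfloor,\lceil k/2\rceil)\ \text{ for }k\in A_j. \]
Each vector has coordinate sum $k$. Hence neither list has repetitions, and the
two lists share one vector for each even $k\in A_i\cap A_j$ and no others. This
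proves \eqref{classes}.
\end{proof}

\begin{ex}
Take $n=3$. From $A_1=\{0,1\}$ and $A_2=\{1,2\}$ we get the lists $(0,0),(1,0)$
and $(0,1),(1,1)$. They belong to the factors $0101$, $0110$ and $0100$, $0011$.
Together with the complements this gives $\PP_4=8$.
\end{ex}

Next we solve the recursion. Let $a_n:=\min A_n$ and $b_n:=\max A_n$. Deleting
the last letter maps $T_{n+2}$ onto $T_{n+1}$ and removes at most one
alternation, so
\begin{equation}\label{steps}
 a_{n+1}-a_n\in\{0,1\}\qquad\text{and}\qquad b_{n+1}-b_n\in\{0,1\}.
\end{equation}

\begin{lem}\label{interval}
For all $n\geq0$ we have $A_n=[a_n,b_n]$ with
\[ 3a_n=2n-s(-n)\qquad\text{and}\qquad 3b_n=2n+s(n). \]
\end{lem}

\begin{proof}
Moving a window of length $n+1$ one step along $t$ changes its number of
alternations by at most one. Hence $A_n$ is an interval.

The formulas hold for $A_0=\{0\}$ and $A_1=\{0,1\}$. Let $n\geq2$, so that
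$i=\lfloor n/2\rfloor$ and $j=\lceil n/2\rceil$ are smaller than $n$. By
\eqref{sets} and \eqref{steps},
\begin{equation}\label{ends}
 a_n=n-b_j\qquad\text{and}\qquad b_n=n-a_i.
\end{equation}
With $r=j-i$ we have $-n=2(-j)+r$ and $n=2i+r$. Induction and \eqref{digit} now
give
\begin{align*}
 3a_n&=3n-2j-s(j)=2n-r-s(j)=2n-s(-n),\\
 3b_n&=3n-2i+s(-i)=2n+r+s(-i)=2n+s(n).\qedhere
\end{align*}
\end{proof}

\section{The complexity $\PP_n$ is $2$-regular}\label{regular}

Inserting Lemma~\ref{interval} into Lemma~\ref{count} gives the closed formula.

\begin{theorem}\label{formula}
Let $n\geq0$, $i=\lfloor n/2\rfloor$ and $j=\lceil n/2\rceil$. Then
\[ \PP_{n+1}=3+\frac{s(i)+s(-j)+2\bigl(s(j)+s(-i)+j-i\bigr)}{3}
             -\frac{(-1)^{s(i)}+(-1)^{s(-j)}}{2}. \]
\end{theorem}

\begin{proof}
By \eqref{steps} we have $A_i\cap A_j=[a_j,b_i]$ and $a_j\leq b_i+1$. Therefore
\[ 2\,\#_2(A_i\cap A_j)=\sum_{k=a_j}^{b_i}\bigl(1+(-1)^k\bigr)
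   =b_i-a_j+1+\frac{(-1)^{b_i}+(-1)^{a_j}}{2}, \]
and \eqref{classes} becomes
\[ \PP_{n+1}=3+(b_i-a_j)+2(b_j-a_i)-\frac{(-1)^{b_i}+(-1)^{a_j}}{2}. \]
Now substitute the values from Lemma~\ref{interval}, which also show that
$b_i\equiv s(i)$ and $a_j\equiv s(-j)\pmod 2$.
\end{proof}

\begin{ex}
For $\PP_{44}$ we need $s(21)=3$, $s(-22)=5$, $s(22)=4$ and $s(-21)=6$. We find
$\PP_{44}=3+10+1=14$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V$ be the $\mathbb{Z}$-module of sequences in $n\geq0$ generated by the
constant $1$, by $\delta=(1,0,0,\dots)$, and by
\[ s(\varepsilon n+d)\quad\text{and}\quad(-1)^{s(\varepsilon n+d)}
   \qquad\text{for }\varepsilon=\pm1,\ d\in\{-1,0,1\}. \]
We claim that $V$ is closed under the substitutions $n\mapsto2n+r$ with
$r\in\{0,1\}$. For $1$ and $\delta$ this is clear. For the other generators note
that $|\varepsilon r+d|\leq2$, so $\varepsilon r+d=2d'+r'$ with
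$d'\in\{-1,0,1\}$ and $r'\in\{0,1\}$. By \eqref{digit},
\[ s\bigl(\varepsilon(2n+r)+d\bigr)=r'+s(-\varepsilon n-d'). \]
Thus each digit sum turns into a generator plus a constant, and each sign turns
into $(-1)^{r'}$ times a generator. This proves the claim.

Theorem~\ref{formula} with $(i,j)=(n,n)$ shows that $(6\PP_{2n+1})_{n\geq0}$
lies in $V$. With $(i,j)=(n-1,n)$ it shows the same for $(6\PP_{2n})_{n\geq0}$,
where a multiple of $\delta$ corrects the term $n=0$. Apart from
$\PP=(\PP_n)_{n\geq0}$ itself, every sequence in the $2$-kernel arises from
$(\PP_{2n})_{n\geq0}$ or $(\PP_{2n+1})_{n\geq0}$ by repeating the two
substitutions. So the kernel spans a submodule of the finitely generated
$\mathbb{Z}$-module $\mathbb{Z}\PP+\frac16V$, and every such submodule is
finitely generated.
\end{proof}

\section{Symmetry of $\PP_n$}\label{properties}

Lemma~\ref{count} also gives a quick proof of Greinecker's palindrome theorem
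\cite[Section~7]{Greinecker}.

\begin{theorem}
For $q\geq1$ the values $\PP_{2^q+1},\PP_{2^q+2},\dots,\PP_{2^{q+1}+1}$ form a
palindrome.
\end{theorem}

\begin{proof}
Let $n,n'\in[2^q,2^{q+1}]$ with $n+n'=3\cdot2^q$. We show by induction on
$q\geq0$ that $A_{n'}=2^{q+1}-A_n$. For $q=0$ this follows from $A_1=[0,1]$ and
$A_2=[1,2]$. For $q\geq1$ let $i,j$ and $i',j'$ be the rounded halves of $n$ and
$n'$ as in Lemma~\ref{count}. They lie in $[2^{q-1},2^q]$ and satisfy
$i+j'=j+i'=3\cdot2^{q-1}$, so by induction
\begin{equation}\label{mirror}
 A_{j'}=2^q-A_i\qquad\text{and}\qquad A_{i'}=2^q-A_j.
\end{equation}
Then \eqref{sets} gives $A_{n'}=n'-2^q+(n-A_n)=2^{q+1}-A_n$, which completes the
induction. For $q\geq1$ the bijection $k\mapsto2^q-k$ preserves parity, so
\eqref{classes} and \eqref{mirror} yield $\PP_{n+1}=\PP_{n'+1}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ARRSS}
J.-P. Allouche, N. Rampersad, M. Rigo, J. Shallit and M. Stipulanti.
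An example of an automatic sequence with non-regular abelian complexity.
arXiv:2610.03837, 2026.

\bibitem{AS}
J.-P. Allouche and J. Shallit.
The ring of $k$-regular sequences.
\emph{Theoret. Comput. Sci.}, 98:163--197, 1992.

\bibitem{BCRF}
F. Blanchet-Sadri, J. D. Currie, N. Rampersad and N. Fox.
Abelian complexity of fixed point of morphism $0\mapsto012$, $1\mapsto02$,
$2\mapsto1$.
\emph{Integers}, 14:A11, 2014.

\bibitem{CCR}
J. M. Campbell, J. D. Currie and N. Rampersad.
Reduced complexities for sequences over finite alphabets.
\emph{Integers}, 26:A34, 2026. arXiv:2509.16034.

\bibitem{CDOPSS}
J.-M. Couvreur, M. Delacourt, N. Ollinger, P. Popoli, J. Shallit and
M. Stipulanti.
Effective computation of generalized abelian complexity for Pisot type
substitutive sequences.
arXiv:2504.13584, 2025.

\bibitem{Greinecker}
F. Greinecker.
On the $2$-abelian complexity of the Thue--Morse word.
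\emph{Theoret. Comput. Sci.}, 593:88--105, 2015. arXiv:1404.3906.

\bibitem{KSZ}
J. Karhum\"aki, A. Saarela and L. Q. Zamboni.
Variations of the Morse--Hedlund theorem for $k$-abelian equivalence.
\emph{Acta Cybernet.}, 23:175--189, 2017. arXiv:1302.3783.

\bibitem{MR}
B. Madill and N. Rampersad.
The abelian complexity of the paperfolding word.
\emph{Discrete Math.}, 313:831--838, 2013.

\bibitem{PRRV}
A. Parreau, M. Rigo, E. Rowland and \'E. Vandomme.
A new approach to the $2$-regularity of the $\ell$-abelian complexity of
$2$-automatic sequences.
\emph{Electron. J. Combin.}, 22(1):P1.27, 2015. arXiv:1405.3532.

\end{thebibliography}

\end{document}
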